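\documentclass[a4paper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jump}[1]{\llbracket #1 \rrbracket}

\begin{document}

\title{Regularity of minimal submanifolds with a common free boundary without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a stationary union of three or more $n$-dimensional $C^{1,\mu}$ minimal submanifolds, of any codimension, with a common boundary $\Gamma$ in a Riemannian manifold $N$. Krummel proved that $\Gamma$ is smooth (real analytic if $N$ is) wherever the submanifolds are not all tangent to one plane. We determine what remains true without this hypothesis. If $n=2$, the full conclusion holds. If $n\ge3$ and $N$ is real analytic, it holds outside a closed countably $(n-3)$-rectifiable set, and the dimension $n-3$ is attained by hypersurfaces of $\R^{n+1}$. If $n \geq 3$ and $N$ is only smooth, the optimal dimension is $n-2$.
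\end{abstract}

\section{Introduction}

Let $n\ge2$, $m\ge1$, $q\ge3$ and $\mu\in(0,1)$, and let $\mathcal O$ be an open subset of an $(n+m)$-dimensional Riemannian manifold $N$. This paper concerns integral varifolds
\begin{equation}\label{V_form}
V=\sum_{k=1}^q\theta_k|M_k|
\end{equation}
whose sheets $M_k$ are properly embedded $n$-dimensional $C^{1,\mu}$ submanifolds-with-boundary of $\mathcal O$, all having the same boundary $\Gamma$. The $\theta_k$ are positive integers, and $|M_k|$ is the multiplicity one varifold of $M_k$, see~\cite{GMT}. The sheets may intersect away from $\Gamma$. They are \emph{distinct} if no two of them coincide near a point of $\Gamma$. As in~\cite{Kru14,Kru16}, we use stationarity of $V$ in the following form: the interior of each $M_k$ is minimal, and the outward unit conormals $\eta_k$ of the sheets satisfy
\begin{equation}\label{balance}
\sum_{k=1}^q\theta_k\eta_k=0\text{ on }\Gamma .
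\end{equation}

When $N$ is smooth (real analytic), call $Z\in\Gamma$ \emph{regular} if, near $Z$, $\Gamma$ is smooth (real analytic) and every $M_k$ is smooth (real analytic) up to $\Gamma$. The other points of $\Gamma$ form a relatively closed set $\op{sing}\Gamma$. Call $Z$ \emph{tangential} if all the sheets are tangent to the same $n$-plane at $Z$. Krummel proved that every non-tangential point is regular, in~\cite[Theorem 1]{Kru14} for $m=1$ and in~\cite[Theorem 3.1]{Kru16} for all $m$. Our main result makes no assumption on the tangent planes.

\begin{thm}\label{mainthm}
Let $N$ be a smooth (real analytic) Riemannian manifold and let $V$ be a stationary $n$-varifold of the form \eqref{V_form} with distinct sheets.
\begin{enumerate}
\item[(a)] If $n=2$, then $\op{sing}\Gamma=\emptyset$.
\item[(b)] If $n\ge3$ and $N$ is real analytic, then $\op{sing}\Gamma$ is contained in countably many $(n-3)$-dimensional Lipschitz submanifolds. In particular it has Hausdorff dimension at most $n-3$, and it is countable if $n=3$.
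\item[(c)] If $n\ge3$ and $N$ is smooth, then $\op{sing}\Gamma$ is contained in countably many $(n-2)$-dimensional Lipschitz submanifolds.
\end{enumerate}
\end{thm}

\begin{rmk}
By unique continuation, connected sheets are distinct in the above sense as soon as they are different sets. Some such assumption is necessary, since a plane can be cut in two along an arbitrary $C^{1,\mu}$ hypersurface.
\end{rmk}

\begin{rmk}\label{sharp}
Both dimension bounds are optimal for all $n\ge3$ and $m\ge1$, already for four $C^{1,1}$ sheets of multiplicity one. There is an example in Euclidean space in which $\Gamma$ fails to be $C^2$ along an $(n-3)$-dimensional plane. There is also an example with $N$ smooth in which $\mathcal H^{n-2}(\op{sing}\Gamma)>0$. See the appendix, Section~\ref{sec:appendix}. We do not decide whether the closed countable set in Theorem~\ref{mainthm}(b) for $n=3$ must be discrete.
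\end{rmk}

There are no tangential points when $q=3$ (see the comment after Lemma~\ref{leading}). We therefore have the following consequence, which by Remark~\ref{sharp} fails for $n=3$, $q=4$.

\begin{cor}
If $n=2$ or $q=3$, then every point of $\Gamma$ is regular.
\end{cor}

Regularity of $\Gamma$ was first proved by Kinderlehrer, Nirenberg and Spruck~\cite{KNS}, for three hypersurfaces meeting at constant nonzero angles. Their proof and those of~\cite{Kru14,Kru16} take the difference of two sheets as a coordinate, which is impossible at a tangential point. The results on tangential points that we know of concern the size of the set of all such points. Krummel, Minter and Wickramasekera~\cite{KMW} bound the dimension of the branch set by $n-2$ in classes of stationary varifolds with an $\varepsilon$-regularity property. Luchese~\cite{Luc} shows that the touching set of a stationary union of $C^{1,\alpha}$ graphs without boundary is countably $(n-2)$-rectifiable. Part (c) is a statement of this kind. Parts (a) and (b) are different: the tangential set can have dimension $n-2$, and we prove regularity \emph{across} most of it. A related result is Krummel's theorem~\cite{KruFreq} that the branch set of a two-valued $C^{1,\mu}$ minimal graph is real analytic where the frequency is constant along it.

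The proof runs as follows. At a tangential point the sheets separate like harmonic polynomials of some degree $d\ge2$. Outside an $(n-3)$-rectifiable set these polynomials depend on two variables only, and $V$ agrees to every order with smooth configurations whose sheets have contact of order $d$ along an $(n-2)$-dimensional submanifold. This use of higher order expansions follows work on the obstacle problem~\cite{FRS,FZ}. The main difficulty is to show that such a formally regular point is regular, which is false for smooth metrics when $n\geq3$. We run a Newton iteration on shrinking complex domains. The obstruction to each step is a holomorphic function of $n-2$ variables, and a three-lines inequality gives a dichotomy. Either the iteration converges on a fixed ball, or the obstruction vanishes to finite order, contrary to formal regularity. The complex domains are reached by complex scaling, as in~\cite{SZ}, and holomorphic dependence on a parameter, as in~\cite{Ang}.

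Along the way we obtain the following result, which holds at singular points too. By Krummel's theorem it implies Theorem~\ref{mainthm}(c).

\begin{thm}\label{thm2}
Let $N$ be smooth and let $V$ be as in Theorem~\ref{mainthm}. The second fundamental form of each $M_k$ is locally bounded up to $\Gamma$, and the set of tangential points is contained in countably many $(n-2)$-dimensional Lipschitz submanifolds.
\end{thm}

\section{Proof of Theorems \ref{mainthm} and \ref{thm2}}

\subsection{The free boundary problem}

We may assume that $\mu$ is irrational. Write points of $\R^n$ as $x=(x',t)=(y,s,t)=(y,z)$, where $y\in\R^{n-2}$ and $z=(s,t)$ is identified with $s+it$.

Let $Z\in\Gamma$ be a tangential point, or a point close to one. Choose normal coordinates at $Z$ in which $T_ZM_1=\R^n\times\{0\}$ and $T_Z\Gamma=\{t=0\}\times\{0\}$. Near the origin $M_k$ is the graph of a function $u_k:\overline{\Omega_k}\to\R^m$ with small gradient, where
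\[
\Omega_k=\{\sigma_k(t-\psi(x'))>0\},\qquad\sigma_k=\pm1,\qquad\psi(0)=0,\quad D\psi(0)=0.
\]
The $C^{1,\mu}$ norms of $\psi$ and $u_k$ are bounded locally uniformly in $Z$. Put $\gamma=\op{graph}\psi$, $\nu=(-D\psi,1)$ and $\jump{a}=\sum_k\sigma_k\theta_ka_k$. By \eqref{balance} at the tangential point, $\jump1=0$.

Let $\mathcal F(x,u,p)$ be the area integrand, and let $A=D_p\mathcal F$ and $A_0=-D_u\mathcal F$. Let $T(x,u,p)$ be the unit $n$-vector orienting the graph of $p$ at $(x,u)$, and let $Q(x,u,p,p')=|T(x,u,p+p')-T(x,u,p)|^2$. For any functions $w=(w_1,\dots,w_q)$ set
\begin{gather*}
\cM w_k=\op{div}A(x,w_k,Dw_k)+A_0(x,w_k,Dw_k),\\
J[w]=\jump{A(x,w_k,Dw_k)},\qquad S[w]=\jump{Q(x,w_1,Dw_1,Dw_k-Dw_1)}.
\end{gather*}
Then
\begin{equation}\label{fbp}
\cM u_k=0\text{ in }\Omega_k,\qquad u_k=u_1,\quad J[u]\nu=0,\quad S[u]=0\text{ on }\gamma.
\end{equation}
Indeed, $J[u]\nu=0$ is the inner product of \eqref{balance} with the vertical vectors. Wedging \eqref{balance} with the tangent $(n-1)$-vector of $\Gamma$ gives $\jump{T_k}=0$, where $T_k=T(x,u_k,Du_k)$. Hence $S[u]=2\jump1-2\langle\jump{T_k},T_1\rangle=0$.

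The function $Q$ vanishes to second order at $p'=0$. If $Q_2$ is its quadratic part, then for $c\in\R^m$ and $\zeta\in\R^n$
\begin{equation}\label{rankone}
\big(D_pA\,(c\otimes\zeta)\big)\zeta=G(\zeta)\,\mathsf Ac,\qquad Q_2(c\otimes\zeta)=G(\zeta)\,\mathsf Q(c),
\end{equation}
where the quadratic forms $G,\mathsf Q$ and the invertible matrix $\mathsf A$ depend on $(x,u,p)$. Here $G$ is the inverse of the induced metric, $\mathsf Q(c)$ is the squared length of the normal part of $(0,c)$, and $\mathsf A$ is the matrix of $\mathcal F\mathsf Q$.

By a \emph{system} we mean any smooth triple $(A,A_0,Q)$ with these properties. The \emph{model} system is $(p,0,|p'|^2)$, and closeness to it is measured on a fixed large bounded set of arguments. Two operations carry systems to systems and solutions of \eqref{fbp} to solutions. The first is pulling back by a \emph{shear}
\[
\Phi(y,s,t)=(y,\ s+\xi^1(y),\ t+\xi^2(y,s)).
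\]
Shears preserve volume and form a group. Under them $\cM w_k$ and $S[w]$ transform as functions and $J[w]$ as a vector field. The second is the \emph{rescaling}
\begin{equation}\label{rescale}
\begin{gathered}
u_k(x_0+\rho x)=g(x_0+\rho x)+\rho\lambda\,\hat u_k(x),\\
\hat A=\lambda^{-1}(A-A|_g),\qquad\hat A_0=\rho\lambda^{-1}(A_0-A_0|_g+\cM g),\qquad\hat Q=\lambda^{-2}Q,
\end{gathered}
\end{equation}
where $g$ is smooth and $|_g$ denotes evaluation at $(\cdot,g,Dg)$. This uses $\jump1=0$.

We need some standard linear theory, for which see~\cite{ADN,Gia,Morrey}. For functions $v_k$ on $\Omega_k$, let $\tilde v_k(x',t)=v_k(x',t+\psi(x'))$, defined for $\sigma_kt\ge0$. Given a subspace $Y\subset(\R^m)^q$, the \emph{split problem} for $Y$ prescribes $\Delta v_k$ on $\{\sigma_kt>0\}$ and prescribes, on $\{t=0\}$, both $v$ modulo $Y$ and $\jump{a\cdot D_tv}$ for $a\in Y$. Reflect the functions with $\sigma_k=-1$, and write $v=v^\top+v^\perp\in Y\oplus Y^\perp$ using the inner product $\sum\theta_ka_k\cdot b_k$. The split problem becomes the Dirichlet problem for $v^\perp$ and the Neumann problem for $v^\top$. Schauder estimates therefore hold for it and for its small perturbations. We will use the diagonal $Y_0=\{a_1=\dots=a_q\}$ and the spaces $Y_c=Y_0+\R c$.

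On a ball of radius $\rho$ centered on $\gamma$, write $|v|_\rho=\sup|v|+\rho\sup|Dv|+\rho^{1+\mu}[Dv]_\mu$. Suppose the $w_k$ are bounded in $C^{1,\mu}$ and $D_pA$ is close to the identity. The first three conditions of \eqref{fbp} are a perturbed split problem for $Y_0$ in the unknown $\tilde v$, where $v_k=u_k-w_k$. So
\begin{equation}\label{schauder}
|v|_{\rho/2}\le C\Big(\sup|v|+\rho^2\sup|\cM w|+\max_k\big|(w_k-w_1)|_\gamma\big|_\rho+\rho\sup_\gamma|J[w]\nu|+\rho^{1+\mu}\big[J[w]\nu\big]_{\mu,\gamma}\Big).
\end{equation}

We also use \emph{Campanato's argument}, in the following form. Let $a>1$ be a noninteger and $\lambda\in[0,1]$. Suppose that, for each small $\rho$, a function $v$ is within $C(\lambda\rho^{1+\mu}+\rho^a)$ of a function $v_\rho$ on the half-balls of radius $\rho$ about $0$. Suppose also that all the $v_\rho$ solve one smooth linear elliptic boundary problem with the same smooth data. Then $|D^i(v_\rho-v_{\rho/2})|\le C_i\rho^{-i}(\lambda\rho^{1+\mu}+\rho^a)$ for $|x|\le\rho/4$. Summing over dyadic $\rho$ shows that $v$ differs from an affine function by $O(\lambda|x|^{1+\mu}+|x|^{\min\{a,2\}})$. If $\lambda=0$, it shows that the Taylor polynomials of $v_\rho$ of degree $\lfloor a\rfloor$ converge to a polynomial $P$ with $v=P+O(|x|^a)$.

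Our first lemma is the difference quotient argument of~\cite{KNS,Kru14}. Combined with \eqref{rescale}, it is uniform in the angles between the sheets.

\begin{lemma}\label{nondeg}
There is $\varepsilon_1>0$ with the following property. Let $c_1=0$ and $\max_k|c_k|=1$. Let $(\psi,u)$ solve \eqref{fbp} in $B_1$ for a system that is $\varepsilon_1$-close to the model in $C^3$, and suppose $\psi$ and $u_k-c_kt$ have $C^{1,\mu/2}$ norm at most $\varepsilon_1$. Then in $B_{1/2}$ all derivatives of $\psi$ and $u_k$ are bounded in terms of the derivatives of $A,A_0,Q$.
\end{lemma}

\begin{proof}
The condition $J[u]\nu=0$ gives $\jump c=O(\varepsilon_1)$. Let $U_k=\tilde u_k-c_k(t+\psi)$. On $\{t=0\}$ we have $U_k-U_1=-\psi c_k$, so the trace of $U$ lies in $Y_c$ and $\psi$ is a linear function of it. Up to constants and terms at least quadratic in $(D\psi,DU)$, the remaining model equations are
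\[
\Delta U_k=0,\qquad\jump{D_tU}=0,\qquad\jump{c_k\cdot D_t(U_k-U_1)}=0 .
\]
Hence a tangential difference quotient $U'$ of $U$ solves the split problem for $Y_c$ with right side $\op{div}F+F_0$ and Neumann data $F_1$. On each half-ball about $0$ the $C^{0,\mu/2}$ norms of $F,F_0,F_1$ are at most $C\varepsilon_1(1+\|U'\|_{C^{1,\mu/2}})$. The Schauder estimate and absorption on concentric half-balls bound $U'$ in $C^{1,\mu/2}$, and the equation then bounds $D_t^2U$ in $C^{0,\mu/2}$. Higher derivatives follow by differentiating again.
\end{proof}

\subsection{The curvature bound and the leading term}

Let $\lambda=\max_k|Du_k(0)|$. Let $g$ be a polynomial with $g=O(|x|^2)$ and put $v_k=u_k-g$. Since $D_pA(0,0,0)$ is the identity, \eqref{fbp} gives
\begin{equation}\label{flat}
\begin{gathered}
\op{div}(D\tilde v_k+F_k)+F_{0,k}=-\widetilde{\cM g},\qquad\tilde v\in Y_0\text{ and }\jump{D_t\tilde v+Fe_n}=0\text{ on }\{t=0\},\\
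|F_k-F_k(0)|\le C|x|^\mu(\lambda+|D\tilde v|)+C|\tilde v|,\qquad|F_{0,k}|\le C(|\tilde v|+|D\tilde v|),
\end{gathered}
\end{equation}
with $F_k(0)=O(\lambda^2)$. On half-balls of radius $\rho$, a change of $F$ by $O(e/\rho)$ and of $F_0$ by $O(e/\rho^2)$ can be compensated by a change of the solution by $O(e)$ in the supremum norm. This follows by reflection from the formula for the Newtonian potential.

\begin{lemma}\label{c11}
Near a tangential point the second fundamental forms of the $M_k$ are bounded.
\end{lemma}

\begin{proof}
We work at a nearby point $Z\in\Gamma$ with $g=0$. All constants are uniform in $Z$. Suppose $|Du|\le C(\lambda+|x|^{a-1})$ for some $a\in(1+\mu\mathbb N)\cap(1,2)$. This is true for $a=1+\mu$. On half-balls of radius $\rho$, the function $\tilde u$ is then within $C(\lambda\rho^{1+\mu}+\rho^{a+\mu})$ of a solution of \eqref{flat} with $F,F_0,\widetilde{\cM g}$ replaced by the constants $F(0),0,\cM g(0)$. Campanato's argument gives
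\[
|u_k-Du_k(0)x|\le C(\lambda|x|^{1+\mu}+|x|^{\min\{a+\mu,2\}}).
\]
By \eqref{schauder} with $w=0$, the gradient bound improves accordingly. After finitely many steps,
\[
|u_k-Du_k(0)x|\le C(\lambda|x|^{1+\mu}+|x|^2),\qquad|u|_\rho\le C\rho(\lambda+\rho).
\]
If $\lambda>0$, rescale by \eqref{rescale} with $g=0$ and $\rho=c\lambda$, where $c>0$ is small and fixed. Lemma~\ref{nondeg} applies and gives $|D^2u_k|\le C$ for $|x|\le c\lambda/2$. Where $|x|\ge c\lambda/2$ and $\op{dist}(x,\gamma)\ge|x|/4$, interior estimates give the same bound. To estimate the curvature at a given point of $M_k$, take for $Z$ a nearest point of $\Gamma$.
\end{proof}

From now on $Z$ is tangential. The next lemma is the boundary unique continuation theorem of Adolfsson and Escauriaza~\cite{AE}, based on the frequency function of~\cite{GL}. We include the proof because our functions are vector valued.

\begin{lemma}\label{sucp}
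If $k\ne k'$ and $\sigma_k=\sigma_{k'}$, then $w=u_k-u_{k'}$ does not vanish to infinite order at $0$.
\end{lemma}

\begin{proof}
Say $\sigma_k=1$. By \eqref{rankone} and Lemma~\ref{c11}, $|\op{div}(GDw)|\le C(|w|+|Dw|)$ for a Lipschitz symmetric matrix $G(x)$ with $G(0)=I$. Also $w=0$ on $\gamma$. Substitute $x=X+C_0|X|^{1+\mu}e_n$. The inequality keeps its form, with a matrix $\mathsf a$ satisfying $|\mathsf a-I|+|X||D\mathsf a|\le C|X|^\mu$. On the boundary, the outward normal component of $\mathsf aX$ has the sign of
\[
-\nu\cdot GX=C_0|X|^{1+\mu}\,\nu\cdot Ge_n-\nu\cdot Gx.
\]
Since $\nu\cdot Gx=O(|x|^{1+\mu})$ on $\gamma$, this is nonnegative near $0$ if $C_0$ is large.

Let $\mathsf m=\mathsf aX\cdot X/|X|^2$. Integrating only over the domain of $w$, set
\[
\mathsf H=\int_{\partial B_r}\mathsf m|w|^2,\qquad\mathsf D=\int_{B_r}\mathsf aDw\cdot Dw,\qquad\mathsf I=\frac1r\int_{\partial B_r}w\cdot(\mathsf aX\cdot D)w .
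\]
The Poincar\'e inequality gives $\mathsf I=\mathsf D+\int_{B_r}w\cdot\op{div}(\mathsf aDw)=(1+O(r))\mathsf D$. The sheets are distinct, so $\mathsf D$, $\mathsf I$ and $\mathsf H$ are positive for small $r$. Differentiation of $\mathsf H$, and the Rellich identity for the field $\mathsf aX/\mathsf m$ followed by the Cauchy--Schwarz inequality, give
\[
\mathsf H'=\Big(\frac{n-1}r+O(r^{\mu-1})\Big)\mathsf H+2\mathsf I,\qquad\mathsf D'\ge\Big(\frac{n-2}r-Cr^{\mu-1}\Big)\mathsf D+\frac{2\mathsf I^2}{\mathsf H}.
\]
The term on $\gamma$ was dropped using the sign found above. Where $\mathsf N=r\mathsf I/\mathsf H\ge1$,
\[
\mathsf I'\ge\mathsf D'-C\sqrt{\mathsf H\mathsf D'}-C\mathsf H\ge(1-\mathsf H/\mathsf I)\mathsf D'-C\mathsf I\ge\Big(\frac{n-2}r-Cr^{\mu-1}\Big)\mathsf I+\frac{2\mathsf I^2}{\mathsf H},
\]
and so $\mathsf N'\ge-Cr^{\mu-1}\mathsf N$. Thus $\mathsf N$ is bounded as $r\to0$, and $\mathsf H\ge cr^C$.
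\end{proof}

\begin{lemma}\label{leading}
There are an integer $d\ge2$, a number $\alpha>0$, a polynomial $g=O(|x|^2)$ with $\cM g=O(|x|^{d-1})$, and homogeneous harmonic polynomials $H_k$ of degree $d$, not all zero, such that $|u_k-g-H_k|_\rho\le C\rho^{d+\alpha}$ on $B_\rho(0)$. Moreover $H_1=0$, and on $\{t=0\}$
\begin{equation}\label{Hcond}
H_k=0,\qquad\jump{D_tH}=0,\qquad\jump{|D_tH|^2}=0.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $v_k=u_k-g=O(|x|^a)$ and $\cM g=O(|x|^{a-2})$ for some $a\in1+\mu\mathbb N$. This is true for $g=0$ and $a=1+\mu$. By \eqref{schauder}, $Dv=O(|x|^{a-1})$. By \eqref{flat} with $\lambda=0$, on half-balls of radius $\rho$ the function $\tilde v$ is within $C\rho^{a+\mu}$ of a solution of the split problem for $Y_0$ with right side $-\cM g$ and zero boundary data. Hence $v=P+O(|x|^{a+\mu})$ for a polynomial $P$ of degree less than $a+\mu$.

If $(a,a+\mu)$ contains no integer, then $P=0$ and our supposition holds with $a+\mu$ in place of $a$. If it contains an integer $d$, then $P$ is homogeneous of degree $d$, satisfies the boundary conditions, and has $\Delta P_k+\cM g=O(|x|^{d-1})$. In this case replace $g$ by $g+P_1$ and put $H_k=P_k-P_1$. If $H=0$, the supposition again holds with $a+\mu$.

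As $q\ge3$, two sheets lie on the same side of $\gamma$. So by Lemma~\ref{sucp} we eventually reach $H\ne0$. The estimate follows from \eqref{schauder} with $w_k=g+H_k$. The last identity in \eqref{Hcond} is the leading term of $S[u]=0$.
\end{proof}

If $q=3$, we may take $M_1$ to be the only sheet on its side of $\gamma$, and then \eqref{Hcond} forces $H=0$. So there are no tangential points when $q=3$.

The \emph{spine} $\{x:D^{d-1}H(x)=0\}$ is the subspace of translations leaving $H$ invariant. It lies in $\{t=0\}$. It has codimension at least two because $H$ is harmonic and $d\ge2$. Call $Z$ \emph{planar} if the codimension is exactly two. After a rotation we then have
\[
H_k=c_k^0\op{Im}(z^d)/d,\qquad c^0\ne0,\quad c_1^0=0,\quad\jump{c^0}=0,\quad\jump{|c^0|^2}=0.
\]

\subsection{Linearization at a planar point}

Let $Z$ be planar. Constants may now depend on $d$ and $c^0$. Let $K=2d+10$ and let $\varepsilon>0$ be small. Rescale by \eqref{rescale}, with $g$ from Lemma~\ref{leading} and $\lambda=\rho^{d-1}$. As $\rho\to0$, the system converges smoothly to the model and $(\psi,u)\to(0,H)$ in $C^{1,\mu}$. If $N$ is real analytic, the system also converges uniformly on bounded complex sets. So we may assume that in $B_2$ the system is $\varepsilon$-close to the model in $C^K$ and $(\psi,u)$ is $\varepsilon$-close to $(0,H)$ in $C^{1,\mu}$.

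Call $w=(w_1,\dots,w_q)$ \emph{structured} if each $w_k-w_1$ vanishes on $\{t=0\}$ and vanishes to order $d$ on $\{z=0\}$. A \emph{frame} is a pair $W=(\Phi,w)$, consisting of a shear and a structured $w$, that is $\varepsilon$-close to $(\op{id},H)$ in $C^K$. Whenever a frame is given, we pull back the system and the solution by $\Phi$ without changing notation, and we put $v_k=u_k-w_k$. The \emph{residual} of $W$ is
\[
\cR=\big(\cM w_k,\ \ J[w]e_n|_{t=0},\ \ s^{1-d}S[w]|_{t=0},\ \ 0\big).
\]
It is smooth, since $J[w]$ and $S[w]$ vanish on $\{z=0\}$ to orders $d-1$ and $2d-2$ respectively.

Let $0<100\ell\le r\le1$. We say that $W$ has \emph{error $E$ at scale $(r,\ell)$} if $w_k$ is defined on $B_r\cap\{\sigma_kt>-\ell\}$ and if in $B_r$
\[
|D^iW|\le C_i\ell^{-i},\qquad|D^i\cR|\le C_i\ell^{-i}E,\qquad|v|\le E,\qquad|\psi|\le\varepsilon\ell,
\]
for a fixed sequence of constants $C_i$. We write $X\lesssim X'$ for $|X|\le\ell^{-C}X'$.

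On $\{t=0\}$ we have $D_t(w_k-w_1)=s^{d-1}c_k(x')$, with $c$ within $C\varepsilon$ of $c^0$. Define $J^*$ and $S^*$ by removing from $J[w]$ and $S[w]$ their Taylor terms in $z$ of degrees $d-1$ and $2d-2$ respectively. We claim that
\begin{equation}\label{star}
\text{the coefficients of the removed terms, and their derivatives, are }\lesssim E.
\end{equation}
To see this, fix $y$ and let $P_k(z)$ be the term of degree $d$ of $w_k-w_1$. By \eqref{rankone}, the term of degree $d-2$ of $\cM w_k-\cM w_1$ is $\mathsf A\,G(D_z)P_k$, and it is $\lesssim E$. Let $\Pi(z)$ be the scalar polynomial with $G(D_z)\Pi=0$ and Cauchy data $(0,s^{d-1})$ on $\{t=0\}$. Solving for successive powers of $t$ gives $P_k-c_k(y,0)\Pi\lesssim E$. Up to errors $\lesssim E$, the removed terms are therefore $D_pA(\jump c\otimes D\Pi)$ and $\jump{\mathsf Q(c)}G(D\Pi)$. Their restrictions to $\{t=0\}$ are controlled by $\cR$. So $\jump c\lesssim E$ and $\jump{\mathsf Q(c)}\lesssim E$ at $(y,0)$. The computation can be differentiated in $y$, and \eqref{star} follows.

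For any tuple $v$ put $\phi(v)=\sum_kc_k^0\cdot(v_k-v_1)$, and on $\{t=0\}$ put
\[
\beta(v)=-\phi(v)/\phi(c),\qquad\dot\psi=s^{1-d}\beta(v).
\]
Let $\cM',J',S'$ be the linearizations of $\cM,J,S$ at $w$. Define
\[
\cL v=\Big(\cM'v_k,\ \ (J'v+\dot\psi D_tJ^*)e_n-J^*(D\dot\psi,0),\ \ s^{1-d}(S'v+\dot\psi D_tS^*),\ \ v_k-v_1+\beta(v)c_k\Big),
\]
where the last three components live on $\{t=0\}$. This is the linearization of \eqref{fbp}, in which $\dot\psi$ is the displacement of the boundary, except that $J^*,S^*$ stand in place of $J[w],S[w]$. We say that $v$ \emph{matches} if the last component vanishes.

On $\{z=0\}$, the functions $J^*$, $S^*$ and the coefficients of $S'$ vanish to orders $d$, $2d-1$ and $d-1$. So all negative powers of $s$ cancel, and \emph{$\cL$ has smooth coefficients}. For the model system, $J[H]=0$, $S[H]=0$ and $s^{1-d}S'v=2\jump{c^0\cdot D_tv}$. Thus, after a fixed linear change of the boundary conditions, $\cL$ is $C\varepsilon$-close in $C^4$ to the split problem for $Y_{c^0}$.

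We will use $\cL$ in variational form. After reflection, take as new unknown $\mathsf S(x')v$, where the matrix $\mathsf S$ is made of the Dirichlet operator and the coefficient of $D_t$ in the Neumann operator. Multiply the interior equations by the inverse of the coefficient of $D_t^2$. The boundary operators become $v^\perp$ and $D_tv^\top+\mathsf Tv$, where $\mathsf T$ is a small tangential operator of first order. Write $\int_{t=0}\mathsf Tv\cdot\varphi=-\int D_t(\mathsf Tv\cdot\varphi)$ and integrate the tangential derivative by parts. The problem is then represented by a form
\begin{equation}\label{form}
\int Dv\cdot D\varphi+\mathfrak e(v,\varphi),\qquad\varphi^\perp=0\text{ on }\{t=0\},
\end{equation}
where $\mathfrak e$ is the integral of a bilinear expression in $(v,Dv)$ and $(\varphi,D\varphi)$ with coefficients $O(\varepsilon)$.

The next lemma says that the linearization is accurate to better than first order, even near $\{z=0\}$, where \eqref{fbp} degenerates.

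\begin{lemma}\label{approx}
Let $\kappa=\mu/(16d^2)$, and let $\varepsilon$ be small and $L_0$ large. Suppose $W$ has error $E\le\ell^{L_0}$ at scale $(r,\ell)$. Then in $B_{r-10\ell}$ we have $|\psi|\le CE^{1/d}$, and there is a smooth solution $v^*$ of $\cL v^*=-\cR$ with $\tilde v-v^*\lesssim E^{1+\kappa}$.
\end{lemma}

\begin{proof}
We shrink the radius by $\ell$ a few times without comment. Let $R=E^{1/(d+\mu)}$ and $\varrho=|z|+R$.

\emph{Step 1: the size of $\psi$.} On $\gamma$ we have $|\phi(w)|=|\phi(v)|\le CE$. Also
\[
\phi(w)=\phi(c^0)\op{Im}(z^d)/d+O(\varepsilon|t||z|^{d-1}).
\]
For fixed $y$, the curve $s\mapsto(s,\psi(y,s))$ has slope $O(\varepsilon)$. So it meets one of the rays $\arg z=\pm\pi/(2d)$ at a point where $|z|$ is comparable to $|\psi(y,0)|$. Hence $|\psi(y,0)|\le CE^{1/d}$. For $|s|\ge R$ we deduce $|\psi|\le C\varepsilon|s|$, and then $|\psi||s|^{d-1}\le CE$. In particular $|\psi|\le CR^{1+\mu}$ for $R\le|s|\le2R$. The H\"older bound on $D\psi$ now gives $|\psi|+R|D\psi|\le CR^{1+\mu}$ for $|s|\le2R$. Altogether,
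\[
|\psi|\le CE\varrho^{1-d}\le C\min\{\varrho^{1+\mu},E^{1/d}\}.
\]

\emph{Step 2: first derivatives.} Consider balls centered on $\gamma$ of radius $\rho=c\ell^2\varrho$, with $c$ a small constant. As $w$ is structured, \eqref{schauder} gives
\begin{equation}\label{vpsi}
|v|_{\rho/2}\lesssim E+\varrho^{d-1}|\psi|_\rho .
\end{equation}
By Step 1, $|\psi|_\rho\lesssim\varrho^{1+\mu}$, so $|v|_{\rho/2}\lesssim\varrho^{d+\mu}$. Also $|v|+\varrho^{d-1}|\psi|\le CR^\mu\varrho^d$. If $|s|\ge R$ at the center, rescale by \eqref{rescale} with radius $\rho/2$, $g=w_1$ and $\lambda=|s|^{d-1}\max|c_k|$. By interpolation, the rescaled $v$ and $\psi$ are small in $C^{1,\mu/2}$. So Lemma~\ref{nondeg} applies and gives $D^i\psi\lesssim\varrho^{1-i}$ for each $i$.

Fix a small $\vartheta>0$ and put $E'=E^{1-\vartheta}$. Interpolating with Step 1 gives $|\psi|_\rho\lesssim E'\varrho^{1-d}$. For $|s|\le 2R$ this is already contained in Step 1. By \eqref{vpsi} near $\gamma$, and by interior estimates elsewhere,
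\begin{equation}\label{first}
|\tilde v|+\varrho|D\tilde v|\lesssim E',\qquad|\psi|+\varrho|D\psi|\lesssim E'\varrho^{1-d}\text{ on }\{t=0\}.
\end{equation}
For $\vartheta$ small we also have $E'\varrho^{-d}\le R^{\mu/2}$.

\emph{Step 3: the errors in the linear equations.} Let $b_k=(w_k-w_1)(x',\psi)-\psi s^{d-1}c_k$. By Taylor's formula and \eqref{first},
\[
|b|+\varrho|Db|\lesssim E'^2\varrho^{-d}\le R^{\mu/2}E'.
\]
Extend $b$ with the same bound, using a cutoff in $t/\sqrt{s^2+R^2}$. Then $\hat v=\tilde v+b$ matches, and its displacement $\dot\psi$ equals $\psi$. We compare $\cL\hat v+\cR$ with \eqref{fbp}, using Taylor's formula, \eqref{star} and \eqref{first}.

In the interior, every error term has a factor $\psi$, $D\psi$, $b$ or $Db$, or is quadratic in $(v,Dv)$. So the first component of $\cL\hat v+\cR$ is $\op{div}F+F_0$, where $F,F_0$ are continuous up to the boundary and are $\lesssim R^{\mu/2}E'/\varrho$. The second component obeys the same bound. Indeed, the additional terms from expanding $J[w](x',\psi)\nu$ and from replacing $J[w]$ by $J^*$ are
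\[
\lesssim\varrho^{d-3}\psi^2+\varrho^{d-2}|\psi||D\psi|+E\varrho^{d-2}(|\psi|+\varrho|D\psi|)\lesssim E'^2\varrho^{-d-1}.
\]
The third component, multiplied by $s^{d-1}$, is
\[
\lesssim\frac{E'^2}{\varrho^2}+\varrho^{2d-4}\psi^2+\varrho^{d-2}(|\psi|+\varrho|D\psi|)\frac{E'}\varrho+\varrho^{d-1}(|b|+|Db|)+E\varrho^{2d-3}|\psi|\lesssim\frac{E'^2}{\varrho^2}.
\]
The third component itself is also $\lesssim E'/\varrho$, because $\cL$ has bounded coefficients. Using $\min\{1,X\}\le X^{1/(2d-2)}$, we find that it is
\[
\lesssim\frac{E'}\varrho\min\big\{1,\ R^{\mu/2}(\varrho/|s|)^{d-1}\big\}\le E'R^{\mu/(4d)}(\varrho|s|)^{-1/2}.
\]
Let $\alpha=\mu/(8d)$. All these errors are $\lesssim E'R^\alpha|z|^{\alpha-1}$, and $E'R^\alpha\le E^{1+\kappa}$ for $\vartheta$ small.

\emph{Step 4: removing the errors.} Integration along rays and circles in the $z$-plane shows that, for $\varphi$ of bounded support,
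\[
\int_{t=0}|s|^{\alpha-1}|\varphi|+\int_{t>0}|z|^{\alpha-2}|\varphi|\le C\int_{t>0}|z|^{\alpha-1}|D\varphi| .
\]
So in the form \eqref{form} the errors define a functional of $\varphi$ that is $\lesssim E^{1+\kappa}\rho^{(n-2)/2+\alpha}\|D\varphi\|_{L^2}$ when $\varphi$ is supported in a ball of radius $\rho$. Let $e$ be the Lax--Milgram solution with this right side, with $e^\perp=0$ on $\{t=0\}$ and $e=0$ on the curved boundary. The Morrey space estimate~\cite[Chapter III]{Gia}, obtained by comparison with solutions of the split problem, gives $\|De\|_{L^2(B_\rho(x_0))}\lesssim E^{1+\kappa}\rho^{(n-2)/2+\alpha}$ away from the curved boundary. By Morrey's lemma, $e\lesssim E^{1+\kappa}$. Take $v^*=\hat v-e$.
\end{proof}

Not every solution of the linearized problem comes from a variation of the frame. To measure the obstruction, let $v$ now be any smooth tuple, and let $\mathsf jv$ be the list of all $z$-derivatives of order less than $d$ of the functions $v_k-v_1$. For each $y$ there is a unique $\zeta(y)\in\R^2$ such that $D_s^{d-1}$ and $D_s^{d-2}D_t$ of $\phi(v+\zeta\cdot D_zw)$ vanish at $(y,0)$. The \emph{defect} of $v$ is
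\[
\cD v(y)=\mathsf j(v+\zeta\cdot D_zw)(y,0).
\]
It has two properties. First, if $\|v\|_{C^d}\le E_1\le1$ and $|\mathsf j(w+v)(y,z)|\le E_2\le E_1$ at some point $(y,z)$, then
\begin{equation}\label{jet}
|z|\le CE_1,\qquad|\cD v(y)|\le C(E_2+E_1^2).
\end{equation}
The first bound holds because $|\mathsf jw(y,z)|\ge c|z|$. For the second, note that $\mathsf j(w+v)(y,z)=\mathsf j(v+z\cdot D_zw)(y,0)+O(E_1^2)$ with $z$ frozen, and that $\cD$ annihilates $D_sw$ and $D_tw$.

Second, every matching $v$ has a decomposition
\begin{equation}\label{decomp}
v+\xi\cdot D_zw=\dot w+\chi,\qquad\xi=(\xi^1(y),\xi^2(y,s)),
\end{equation}
in which $\dot w$ is structured, $v-\chi$ matches with displacement $\dot\psi=\xi^2$, and
\begin{equation}\label{chi}
\cD\chi=\cD v,\qquad|\chi(y,z)|\le C|\cD v(y)|.
\end{equation}
To construct it, let $\xi^1=\zeta^1$. On $\{t=0\}$ write $\phi(v)=\phi_0-s^{d-1}\phi(c)\xi^2$, where $\phi_0$ is the Taylor polynomial in $s$ of degree $d-2$. Then $\xi^2(y,0)=\zeta^2(y)$. So $\omega=v+\xi\cdot D_zw$ satisfies $\mathsf j\omega(y,0)=\cD v(y)$, and on $\{t=0\}$ it satisfies $\omega_k-\omega_1=c_k\phi_0/\phi(c)$. Let $\chi_k$ be $c_k\phi_0/\phi(c)$ plus those Taylor terms in $z$ of $\omega_k-\omega_1$ that have degree less than $d$ and contain $t$. The stated properties follow, since the coefficients of $\phi_0=\phi(\omega)|_{t=0}$ are linear functions of $\cD v$.

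\subsection{Formally regular points}

A \emph{polynomial frame} is a pair consisting of a polynomial shear $\Phi=\op{id}+O(|x|^2)$ and a structured polynomial $w=H+O(|x|^{d+1})$. It becomes a frame after dilating $x$ by a small factor $\rho$ and dividing the values by $\rho^d$. We call the planar point $Z$ \emph{formally regular} if for every $a$ there is a polynomial frame in which $v=O(|x|^a)$ and $\psi=O(|x'|^{a/d})$. Let $\cD_0$ denote the defect operator for $w=H$.

\begin{lemma}\label{expansion}
Suppose $Z$ is planar and not formally regular. Then there are a polynomial frame, a number $\alpha>0$, and a homogeneous polynomial $P$ of degree $l>d$ such that $v=P+O(|x|^{l+\alpha})$ and $\cD_0P\not\equiv0$.
\end{lemma}

\begin{proof}
Suppose a polynomial frame has $v=O(|x|^a)$ for a noninteger $a>d$. By Lemma~\ref{leading}, the frame $(\op{id},H)$ has this property for some $a$. Dilate by $\rho$ as above. Near the point $(0,\frac12,0)$, the functions $v$ and $\psi$ are $O(\rho^{a-d})$, and Lemma~\ref{nondeg} bounds their derivatives uniformly in $\rho$. By interpolation and \eqref{fbp}, each component of the dilated residual is $O(\rho^{a''-d})$ on a fixed open subset of its domain, for every $a''<a$. Before dilation the residual is a fixed smooth function, whose Taylor terms scale by integer powers of $\rho$. Hence the dilated residual is $O(\rho^{a-d})$ on all of $B_1$, together with its derivatives.

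Lemma~\ref{approx} now applies with $r=1$, $\ell=1/100$ and $E=C\rho^{a-d}$. It gives $\psi=O(|x'|^{a/d})$. The construction of $\cL$ commutes with dilations, so Campanato's argument gives $v=P+O(|x|^{a'})$ for any noninteger $a'$ with
\[
a<a'\le a+\min\{1,\kappa(a-d)\}.
\]
Either $P=0$, or $P$ is homogeneous of degree $l\in(a,a')$ and matches with respect to $H$. If $\cD_0P\not\equiv0$, we are done. Otherwise \eqref{decomp} and \eqref{chi} for $H$ give $P+\xi\cdot D_zH=\dot w$, where $\xi$ and $\dot w$ are homogeneous of degrees $l-d+1\ge2$ and $l$. Since
\[
w+\dot w=(w+P)\circ(\op{id}+\xi)+O(|x|^{l+1}),
\]
the polynomial frame $(\Phi\circ(\op{id}+\xi),w+\dot w)$ has $v=O(|x|^{a'})$. The increments $a'-a$ can be bounded below. So if the process never stopped, $Z$ would be formally regular.
\end{proof}

\begin{lemma}\label{strata}
The tangential points lie in countably many $(n-2)$-dimensional Lipschitz submanifolds. Those that are not formally regular planar points lie in countably many $(n-3)$-dimensional Lipschitz submanifolds, and do not exist if $n=2$.
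\end{lemma}

\begin{proof}
If $n=2$, every tangential point is planar, and $\cD_0P=0$ for every homogeneous $P$ of degree $l>d$. So every tangential point is formally regular.

For integers $l\ge d\ge2$ and $i\ge1$, let $\Sigma=\Sigma(d,l,i)$ be the set of tangential points in whose normal coordinates there are polynomials $U_k$, of degree at most $l$ and with coefficients bounded by $i$, such that
\[
|u_k-U_k|\le i|x|^{l+1/i}\text{ for }|x|\le1/i,\qquad U_k-U_1=O(|x|^d).
\]
Fix $Z\in\Sigma$ and work in its coordinates, possibly after a fixed rescaling and shear. Changes of normal coordinates are uniformly smooth. So such polynomials exist also at the nearby points $x_0\in\gamma$ that correspond to points of $\Sigma$, with uniform constants. Comparing the two polynomials on $\Omega_k\cap B_{|x_0|}(x_0)$ gives
\begin{equation}\label{whitney}
|D^j(U_k-U_1)(x_0)|\le C|x_0|^{l+1/i-j}\quad\text{for }j<d.
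\end{equation}

By Lemma~\ref{leading}, each tangential point belongs to some $\Sigma(d,d,i)$. By \eqref{whitney} with $j=d-1$, the tangent cone of this set at that point lies in the spine of $H$. The spine has codimension at least two, and at least three at a nonplanar point.

A point as in Lemma~\ref{expansion} belongs to some $\Sigma(d,l,i)$, and $U=w+P+O(|x|^{l+1})$ in its frame. Dilate by $\rho=|x_0|$ and apply \eqref{jet} to $P$, with $E_1=C\rho^{l-d}$ and $E_2=C\rho^{l-d+1/i}$. Letting $x_0\to0$, we find that the tangent cone lies in $\{z=0,\ \cD_0P(y)=0\}$. The components of $\cD_0P$ are homogeneous. Choose $y_0$ with $\cD_0P(y_0)\ne0$. Then the cone meets the $3$-plane $\R y_0\times\R^2$ only at $0$.

Finally, for any subset of $\R^n$, the points at which the tangent cone meets some $p$-plane only at $0$ lie in countably many Lipschitz graphs of dimension $n-p$. Indeed, each such point is the vertex of a truncated open double cone about a $p$-plane that misses the set. The plane, aperture and radius can be taken from countable sets, and the points sharing these data lie locally in a Lipschitz graph. Apply this to each $\Sigma$, in countably many charts, with $p=2$ and $p=3$.
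\end{proof}

Lemmas~\ref{c11} and~\ref{strata}, with Krummel's theorem at non-tangential points, prove Theorem~\ref{thm2} and Theorem~\ref{mainthm}(c).

They also lead to Theorem~\ref{mainthm}(a) for smooth $N$. When $n=2$, Lemma~\ref{nondeg} and interior estimates apply on every small dyadic annulus about a tangential point. They give $|D^i\psi|+|D^iu_k|\le C_i|x|^{-i}$ for all $i$. Interpolate this with $v=O(|x|^a)$ and $\psi=O(|s|^{a/d})$ in a polynomial frame. For $a$ large, all derivatives of $v$ and $\psi$ up to any given order tend to zero at the origin. Hence $\Gamma$ and the $M_k$ are smooth near $Z$.

It remains to show that \emph{if $N$ is real analytic and $n\ge3$, every formally regular point is regular}. By Lemma~\ref{strata}, this gives Theorem~\ref{mainthm}(b). The real analytic case of (a) then follows by applying (b) to $V\times\R$ in $N\times\R$, since $(\op{sing}\Gamma)\times\R$ is countable only if it is empty.

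\subsection{Holomorphic extension}

For small $\delta>0$ let
\[
\cG=\{\rho e^{i\vartheta}:|\vartheta|\le\pi,\ 0\le\rho<e^{-\delta|\vartheta|}\}.
\]
This star-shaped domain is close to the unit disk but has a corner at $1$. The corner lets us solve elliptic problems with almost no loss of domain (Lemma~\ref{extend}). Closeness to the disk keeps the three-lines inequality almost sharp (Lemma~\ref{threelines}).

Let $X$ be one of the convex sets $\overline{B_1}\cap\{\pm t\ge0\}$, $\overline{B_1}\cap\{t=0\}$, $\overline{B_1}\cap\{z=0\}$. Put
\[
\cK_r=\{r\lambda x:\lambda\in\overline{\cG},\ x\in X\},\qquad\|v\|_r=\sup_{\cK_r}|v|.
\]
In each case $X$ is the set that corresponds to the real domain of the function in question. Neighborhoods of $\cK_r$ are taken in the complex span of $X$. These sets are preserved when $s$ or $t$ is multiplied by a number in $[0,1]$. So the Taylor formulas and divisions by powers of $s$ used above remain valid on them, as do \eqref{star}, \eqref{decomp} and \eqref{chi}.

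In the next two lemmas $r\le1$, the number $h>0$ is small, and $\ell=(rh)^b$ for a large constant $b=b(n,\delta)$.

\begin{lemma}\label{hartogs}
Let $v$ be real analytic near $0$. Suppose $\lambda\mapsto v(r\lambda\,\cdot)$ extends to a holomorphic map $\cG\to L^2(X)$ of norm at most $1$. Then $v$ extends holomorphically to the $4\ell$-neighborhood of $\cK_{re^{-h}}$, and $|v|+|Dv|\le\ell^{-1/2}$ there.
\end{lemma}

\begin{proof}
Let $\Upsilon$ map the unit disk conformally onto $\cG$ with $\Upsilon(0)=0$. Then $v(r\Upsilon(\zeta)x)=\sum_ip_i(x)\zeta^i$, where $p_i$ is a polynomial of degree at most $i$ and $\|p_i\|_{L^2(X)}\le1$. Every point of $X$ lies in a parallelepiped of uniform size and shape contained in $X$. The one-variable inequalities of Markov and Bernstein therefore give $|p_i|\le C(1+i)^ne^{Ci\sqrt\rho}$ on the complex $\rho$-neighborhood of $X$.

The domain $\cG$ is bounded by two analytic arcs meeting at nonzero angles, so $\Upsilon$ is H\"older continuous. Hence $|\Upsilon^{-1}|\le1-h^C$ on $e^{-h/2}\cG$. The series thus converges, with sum at most $h^{-C'}$, for $\Upsilon(\zeta)\in e^{-h/2}\cG$ and $\op{dist}(x,X)\le h^{3C}$. Its sum depends only on the point $r\Upsilon(\zeta)x$, being the continuation of $v$ along the segment from $0$ to that point. These points fill an $rh^{C''}$-neighborhood of $\cK_{re^{-h}}$. Now use Cauchy's estimate and take $b$ large.
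\end{proof}

In particular, Cauchy estimates hold from $\cK_r$ to a neighborhood of $\cK_{re^{-h}}$, with the loss of a power of $\ell$.

\begin{lemma}\label{extend}
Let $n\ge3$ and let $\varepsilon$ be small in terms of $\delta$. Let $W$ be holomorphic near $\cK_r$ and $\varepsilon$-close to $(\op{id},H)$ in $C^K(\cK_r)$. Suppose $v$ is smooth on the real half-balls of radius $r$ and $\cL v$ extends holomorphically to a neighborhood of $\cK_r$. Then $v$ extends holomorphically to the $4\ell$-neighborhood of $\cK_{re^{-h}}$, and there
\[
v\lesssim M:=\sup_{B_r}|v|+\|\cL v\|_r .
\]
\end{lemma}

\begin{proof}
Shrink $r$ by the factor $e^{-h/2}$. By Schauder and Cauchy estimates, the real $C^1$ norm of $v$ and the derivatives of the data on $\cK_r$ are $\lesssim M$. Pass to the form \eqref{form}. Make the boundary data zero by subtracting a function affine in $t$, and dilate so that $r=1$. Let $g$ be the remaining right side.

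Let $\varkappa=(n-2)/2>0$. Substitute $x=e^{-\tau}\omega$, $v=e^{\varkappa\tau}U$ and $\varphi=e^{\varkappa\tau}\Psi$, where $\tau>0$ and $\omega$ lies in the hemisphere $S^+$. For $\zeta>0$, the function $U_\zeta(\tau,\omega)=U(\zeta\tau,\omega)$ lies in $H^1((0,\infty)\times S^+)$. It solves a variational problem with principal form
\begin{equation}\label{scaled}
\int_0^\infty\!\!\int_{S^+}\zeta^{-1}D_\tau U_\zeta\cdot D_\tau\Psi+\zeta\big(\nabla_\omega U_\zeta\cdot\nabla_\omega\Psi+\varkappa^2U_\zeta\cdot\Psi\big).
\end{equation}
Its right side is $\zeta e^{-(\varkappa+2)\zeta\tau}g(e^{-\zeta\tau}\omega)$, and its Dirichlet data at $\tau=0$ do not depend on $\zeta$. The rest of the form has coefficients $O(\varepsilon)$, which are built from those of $\mathfrak e$ at $e^{-\zeta\tau}\omega$.

Let $\mathcal S=\{\op{Re}\zeta>\delta|\op{Im}\zeta|\}$. For $\zeta\in\mathcal S$ with $\frac12<|\zeta|<2$, the points $e^{-\zeta\tau}\omega$ lie in $\cK_1$. So the problem makes sense for these $\zeta$ and depends holomorphically on $\zeta$. The form \eqref{scaled} is coercive with constant $c\delta$, because $\op{Re}\zeta^{\pm1}\ge c\delta$. If $\varepsilon$ is small compared to $\delta$, the Lax--Milgram theorem gives a unique solution $U_\zeta$. It is holomorphic in $\zeta$ and has norm $\lesssim M$ in $H^1$.

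For each $\tau>0$, the trace $U_\zeta(\tau,\cdot)$ continues $\zeta\mapsto U(\zeta\tau,\cdot)$ to complex $\zeta$. These continuations agree on overlaps, so $U$ extends to a holomorphic map $\mathcal S\to L^2(S^+)$ of norm $\lesssim M$. Integrating in the radius, we see that $\tau\mapsto v(e^{-\tau}\cdot)$ extends to $\mathcal S$, with norm $\lesssim Me^{\varkappa\op{Re}\tau}$ in $L^2(X)$.

Solutions of elliptic boundary problems with real analytic coefficients and data are real analytic up to the boundary~\cite[Chapter 6]{Morrey}. So $v$ is real analytic near $0$. The extension is therefore $2\pi i$-periodic for large $\op{Re}\tau$, and hence wherever this makes sense. It defines a holomorphic function of $\lambda=e^{-\tau}\in\cG$, including $\lambda=0$. By the maximum principle its norm is $\lesssim M$. Now apply Lemma~\ref{hartogs} with $h/2$, enlarging $b$.
\end{proof}

\begin{lemma}\label{threelines}
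Let $\tau_1<\tau_2<\tau_3$ and $T=\tau_3-\tau_1$. Let $f$ be holomorphic near $\cK_{e^{-\tau_1}}$, with $\|f\|_{e^{-\tau_1}}\le e^{-a_1}$ and $\|f\|_{e^{-\tau_3}}\le e^{-a_3}$, where $a_1\le a_3$. Then
\[
-\log\|f\|_{e^{-\tau_2}}\ge a_1+(a_3-a_1)\Big(\frac{\tau_2-\tau_1}T-\frac{8\delta}{1+T}\Big).
\]
\end{lemma}

\begin{proof}
Fix $x\in X$ and let $\tau(\zeta)=\op{Re}\zeta-\delta\op{dist}(\op{Im}\zeta,2\pi\mathbb Z)$. The function $\log|f(e^{-\zeta}x)|$ is subharmonic in the strip $\tau_1<\tau(\zeta)<\tau_3$. It suffices to bound from below the harmonic measure of the side $\tau=\tau_3$ at a point $\zeta_0$ with $\tau(\zeta_0)=\tau_2$.

Write $\zeta-\zeta_0=\zeta_1+i\zeta_2$. On the boundary, the harmonic function $(\zeta_1+\tau_2-\tau_1)/T$ differs from the indicator function of that side by at most $\delta\min\{\pi,|\zeta_2|\}/T$. In the strip $|\zeta_1|\le T+\delta|\zeta_2|$, so $|\zeta_2|$ is at most the harmonic function $3T+(\zeta_2^2-\zeta_1^2)/T$. The harmonic measure is therefore at least $(\tau_2-\tau_1)/T-\delta\min\{\pi/T,3\}$.
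\end{proof}

\subsection{Formally regular points are regular}

Let $N$ be real analytic, let $n\ge3$, and let $Z$ be formally regular. Define $\Theta>1$ by $\Theta^5=1+\kappa/4$, and put
\[
\Lambda_j=\Theta^j\Lambda_0,\qquad E_j=e^{-\Lambda_j},\qquad h_j=1/\Lambda_j .
\]
We choose the constants in the following order: $\delta$ small, $\varepsilon$ small, $L$ large, $\Lambda_0$ large. We will construct radii $r_j$ and frames $W_j=(\Phi_j,w^j)$, real on real points, with these properties, where $\ell_j=(r_jh_j)^b$.
\begin{enumerate}
\item[(i)] $r_j\ge E_j^{1/L}$ and $|\Phi_j^{-1}(0)|\le r_j/10$.
\item[(ii)] $W_j$ is holomorphic near $\cK_{r_j}$. Its distance from $(\op{id},H)$ in $C^K(\cK_{r_j})$ is at most $\sum_{i<j}E_i^{1/2}\le\varepsilon/2$.
\item[(iii)] $\|\cR_j\|_{r_je^{-h_j}}\le E_j$, and $W_j$ has error $E_j$ at scale $(r_je^{-2h_j},\ell_j)$.
\end{enumerate}
By (i), each of the finitely many factors $\ell_j^{-C}$ hidden in $\lesssim$ below is an arbitrarily small power of $1/E_j$, once $L$ and $\Lambda_0$ are large.

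After a further dilation of the solution, (i)--(iii) hold with $r_0=1$ and $W_0=(\op{id},H)$. This dilation only improves the constants in the definition of formal regularity, so those constants do not depend on $\Lambda_0$.

Suppose $W_j$ is given, and write $E=E_j$ and $w=w^j$. Lemmas~\ref{approx} and~\ref{extend} give a solution $v^*=v_j^*$ of $\cL_jv^*=-\cR_j$. It is holomorphic and $\lesssim E$ on the $2\ell_j$-neighborhood of $\cK_{r_je^{-4h_j}}$. Since $|\psi|\le CE^{1/d}$, we have $v-v^*\lesssim E^{1+\kappa}$ on the real domains $\Omega_k$. Let $f_j=\cD_jv^*$ be the defect, and define
\[
r_{j+1}=\max\{r\le r_je^{-10h_j}:\|f_j\|_r\le E_{j+2}\}.
\]

\emph{Step 1: a lower bound for $r_{j+1}$.} We claim that for each $L'\ge L$, if $E_j$ is below a threshold depending on $L'$, then
\begin{equation}\label{lower}
r_{j+1}\ge c\min\{E_j^{1/L'},r_j\},\qquad c=c(\kappa)>0.
\end{equation}
Let $\rho=\min\{E^{1/L'},r_j/10\}$. Take a polynomial frame with exponent $a=3dL'$, and let $\hat w_k$ be its functions written in the coordinates of $W_j$. On $\Omega_k\cap\Phi_j^{-1}(B_\rho)$ we have $|\hat w_k-u_k|\le E^2$, and so $\hat w_k-w_k-v_k^*\lesssim E^{1+\kappa}$. The derivatives of this function up to any fixed order are $\lesssim1$.

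For each real $y$ with $|y|\le\rho/4$, the set $\{z=0\}$ of the polynomial frame provides a point $(y,z)$, within $E^2$ of $\gamma$, at which $\mathsf j\hat w=0$. As $\rho\ge E^{1/L}/10$, interpolation gives $|\mathsf j(w+v^*)(y,z)|\le E^{1+2\kappa/3}$. By \eqref{jet},
\[
|f_j(y)|\le E^{1+\kappa/2}\text{ for real }|y|\le\rho/4,\qquad\Phi_j^{-1}(0)\lesssim E,
\]
where the second bound is the case $y=0$. For real $|y|\le1$, the function $\lambda\mapsto f_j(\lambda y)$ is holomorphic and bounded by $1$ on $|\lambda|\le\rho/4$. The two-constants theorem gives $\|f_j\|_{c\rho}\le E^{1+\kappa/4}\le E_{j+2}$. This proves \eqref{lower}. Taking $L'=L$ gives $r_{j+1}\ge cE_j^{1/L}\ge E_{j+1}^{1/L}$.

\emph{Step 2: the next frame.} Decompose $v^*$ as in \eqref{decomp}, let $\Xi=\op{id}+\xi$, and set
\[
W_{j+1}=(\Phi_j\circ\Xi,\ w+\dot w).
\]
The functions $\xi,\dot w,\chi$ and their derivatives are $\lesssim E$. This gives (i) and (ii) for $j+1$. Also $w+\dot w-(w+v^*-\chi)\circ\Xi\lesssim E^2$.

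By covariance under shears, $\cR_{j+1}$ is obtained, up to terms $\lesssim E^2$, by evaluating the equations \eqref{fbp} on the functions $w+v^*-\chi$ and the boundary $\Xi(\{t=0\})$. Expand to first order. The displacement $\dot\psi$ of $v^*-\chi$ is $\xi^2$. Composing a quantity of size $\lesssim E$ with $\Xi$ changes it by $\lesssim E^2$. By \eqref{star}, replacing $J[w],S[w]$ by $J^*,S^*$ also costs $\lesssim E^2$. Hence
\[
\cR_{j+1}-\cR_j-\cL_j(v^*-\chi)\lesssim E^2 .
\]
In the third component we first obtain this for the product with $s^{d-1}$, and then divide, using Taylor's formula and Cauchy's estimates. Let $v_{j+1}=u\circ\Xi-w^{j+1}$ be the new difference. We conclude that
\begin{equation}\label{newton}
\cR_{j+1}+\cL_j\chi\lesssim E^2\text{ on }\cK_{r_je^{-5h_j}},\qquad v_{j+1}-\chi\lesssim E^{1+\kappa}\text{ on the real domains.}
\end{equation}
By \eqref{chi}, $\|\chi\|_{r_{j+1}}\le CE_{j+2}$. The new $\psi$ is $\lesssim E^{1/d}$. So Lemma~\ref{hartogs} and \eqref{newton} give (iii) for $j+1$, and the construction is complete.

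\emph{Step 3: successive defects almost agree.} The coefficients of $\cL_{j+1}-\cL_j$ and $\cD_{j+1}-\cD_j$ are $\lesssim E_j$. By \eqref{newton}, $\cL_{j+1}(v^*_{j+1}-\chi)\lesssim E_j^2$ in the complex domain, and $v^*_{j+1}-\chi\lesssim E_j^{1+\kappa}$ on the real half-balls. Here $\lesssim$ refers to $\ell_{j+1}$. Lemma~\ref{extend} carries the latter bound to the complex domain. As $\cD_j\chi=f_j$,
\begin{equation}\label{successive}
\|f_{j+1}-f_j\|_{r_{j+2}}\le E_j^{1+\kappa/4}=E_{j+5}.
\end{equation}

\emph{Step 4: the radii do not tend to zero.} Let $\Delta_j=\log(r_j/r_{j+1})\ge10h_j$. Suppose $\Delta_j>10h_j$ for some $j\ge1$. Then $\|f_j\|_{r_{j+1}}=E_{j+2}$. By \eqref{successive} and the definition of the radii,
\[
\|f_{j-1}\|_{r_j}\le E_{j+1},\qquad\|f_{j-1}\|_{r_{j+1}}\ge\tfrac12E_{j+2},\qquad\|f_{j-1}\|_{r_{j+2}}\le2E_{j+3}.
\]
Lemma~\ref{threelines} gives
\[
\frac{\Delta_j}{\Delta_j+\Delta_{j+1}}-\frac{8\delta}{1+\Delta_j}\le\frac{\Lambda_{j+2}-\Lambda_{j+1}+\log2}{\Lambda_{j+3}-\Lambda_{j+1}-\log2}\le\frac1{1+\Theta}+\frac C{\Lambda_j}.
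\]
Therefore, with $C$ depending only on $\Theta$,
\begin{equation}\label{growth}
\Delta_{j+1}\ge\Theta\Big(1-\frac C{\Lambda_j}-\frac{C\delta}{1+\Delta_j}\Big)\Delta_j .
\end{equation}
For $\delta$ small and $\Lambda_0$ large, this implies $\Delta_{j+1}\ge\Theta^{1/2}\Delta_j>10h_{j+1}$. So \eqref{growth} holds for all later indices, and $\Delta_j$ grows geometrically. The losses in \eqref{growth} are then summable, which gives $\liminf\Delta_j/\Lambda_j>0$. On the other hand, \eqref{lower} gives $\limsup\Delta_j/\Lambda_j\le1/L'$ for every $L'\geq L$. This is a contradiction.

Hence $\Delta_j=10h_j$ for all $j\ge1$, and $r_j$ decreases to some $r_\infty>0$. By Lemma~\ref{hartogs}, the frames $W_j$ converge uniformly on a complex neighborhood of $\cK_{r_\infty/2}$ to a holomorphic pair $(\Phi,w)$ with $\Phi(0)=0$. In the coordinates of $W_j$ we have $|v|\le E_j$ and $|\psi|\le CE_j^{1/d}$. In the limit, $\gamma=\Phi(\{t=0\})$ and $u_k=w_k\circ\Phi^{-1}$ near the origin. So $Z$ is regular, and Theorem~\ref{mainthm} is proved. \qed

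\section{Appendix: Proof of Remark \ref{sharp}}\label{sec:appendix}

It suffices to treat $n=3$ and $m=1$. The other cases follow by multiplying the sheets by $\R^{n-3}$ and the ambient manifold by $\R^{n-3}\times\R^{m-1}$.

In both examples the functions $0$ and $u(y,s,t)$ have minimal graphs, and $u$ vanishes on a $C^{1,1}$ graph $\gamma=\{t=\psi(y,s)\}$. Cutting both minimal graphs along $\Gamma=\gamma\times\{0\}$ produces four distinct $C^{1,1}$ sheets. Their conormals cancel in pairs, so \eqref{balance} holds.

\begin{lemma}
In Euclidean $\R^4$ there is such a function $u$ for which $\psi$ is not $C^2$ near the origin.
\end{lemma}

\begin{proof}
By the Cauchy--Kovalevskaya theorem, the minimal surface equation has a solution near $0$ with $u=y^4$ and $D_tu=3s^2+y^2$ on $\{t=0\}$. The equation gives $D_t^2u=O(s^2+y^2)$ there. Put $(\sqrt3s,y)=\rho(\cos\vartheta,\sin\vartheta)$ and $t=\rho^2T$. Then
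\[
\rho^{-4}u=\sin^4\vartheta+T+O(\rho^2)
\]
is a smooth function of $(\rho,\vartheta,T)$. By the implicit function theorem it vanishes on a smooth graph $T=-\sin^4\vartheta+O(\rho^2)$. The function
\[
\psi=\rho^2T(\rho,\vartheta)=-\frac{y^4}{3s^2+y^2}+O(\rho^4)
\]
is $C^{1,1}$. Its leading term is homogeneous of degree two but is not a polynomial, so $\psi$ is not twice differentiable at $0$.
\end{proof}

\begin{lemma}
There is a smooth metric near $0\in\R^4$, and such a function $u$, for which $\mathcal H^1(\op{sing}\Gamma)>0$.
\end{lemma}

\begin{proof}
Choose a smooth function $a(y)$ on $[-1,1]$, small in $C^4$, that has a simple zero in each gap of a Cantor set of positive length. Let
\[
u=a^4+(3s^2+a^2)t-\tfrac12(a^4)''t^2-t^3,\qquad e=(a^2)''-\tfrac12(a^4)''''t .
\]
Then $\Delta u=te$ and $D_s^2u=6t$, and $e$ is independent of $s$. So $\op{div}(\mathsf a_0Du)=0$ for the matrix $\mathsf a_0=\op{diag}(1,1-e/6,1)$.

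Let $\lambda(x)>0$ be the smooth solution of $\lambda^2=1+\lambda\,\mathsf a_0Du\cdot Du$, and let $\mathsf a=\lambda\mathsf a_0$. For the smooth metric
\[
(\det\mathsf a)^{1/3}\Big(\sum_{i,j=1}^3(\mathsf a^{-1})_{ij}\,dx_i\,dx_j+dx_4^2\Big),
\]
the area of the graph of a function $w$ is $\int\sqrt{1+\mathsf aDw\cdot Dw}$. The function $0$ is a critical point. So is $u$, because $\mathsf aDu/\sqrt{1+\mathsf aDu\cdot Du}=\mathsf a_0Du$.

Write $\frac12(a^4)''=a^2k$, where $k=6(a')^2+2aa''$. Regard $s,a,k$ as independent variables, and put $(\sqrt3s,a)=\rho(\cos\vartheta,\sin\vartheta)$ and $t=\rho^2T$. The equation $u=0$ becomes
\[
T+\sin^4\vartheta=\rho^2(kT^2\sin^2\vartheta+T^3),
\]
which has a smooth solution $T(\rho,\vartheta,k)$ for small $\rho$. Thus $\rho^2T$ is a $C^{1,1}$ function of $(s,a,k)$. Substituting $a(y)$ and $k(y)$ gives, for small $|s|$, a $C^{1,1}$ function
\[
\psi(y,s)=-\frac{a^4}{3s^2+a^2}+O(\rho^4).
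\]
As in the previous lemma, $\psi$ is not twice differentiable at $(y_0,0)$ when $y_0$ is a simple zero of $a$. The set $\op{sing}\Gamma$ is closed, so it contains a copy of the Cantor set.
\end{proof}

\end{document}
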